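\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Eq}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title[One-dimensional inelastic Boltzmann equation]{One-dimensional inelastic
Boltzmann equation: Self-similar asymptotics and the sharp threshold for
universality with velocity-dependent restitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

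\begin{document}

\begin{abstract}
We determine the long-time behaviour of the one-dimensional inelastic Boltzmann
equation with kernel $|\cdot|^\g$, for every $\g\in[0,1]$, when the inelasticity
$1-e(r)$ vanishes at small impact speed like $r^\kappa$, $0\le\kappa<1$, up to
logarithmic factors. If $0<\g+\kappa\le1$, one explicit self-similar profile
attracts all solutions. This is the Ernst--Brito conjecture for these gases, with
no smallness condition on $\g$ or on the initial datum. If $\g+\kappa>1$, as for
viscoelastic hard rods, every solution is still asymptotically self-similar, but
the profile and the constant in Haff's law depend on the initial datum. For
constant $e$ and every $\g\in(0,1]$, we prove the conjecture up to an error that
vanishes as $e\to1$, uniformly in the initial datum. The proof rests on a
logarithmic functional of the quantiles, which takes the place of the entropy.
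\end{abstract}

\maketitle

\section{Introduction}

We describe how a one-dimensional granular gas cools, and we find exactly when its
asymptotic velocity distribution forgets the initial state.

\subsection{One-dimensional inelastic Boltzmann equation}
Two particles with velocities $v,w\in\R$ collide at rate $|v-w|^\g$, where
$\g\in[0,1]$. The value $\g=1$ corresponds to hard rods. They leave with velocities
\[
v'=v-b(|v-w|)(v-w),\qquad w'=w+b(|v-w|)(v-w),\qquad b(r)=\frac{1-e(r)}2,
\]
where $e(r)\in[0,1)$ is the restitution coefficient at impact speed $r$. The
velocity distribution $f_s$ at time $s$ satisfies
\begin{equation}\label{eq:B}
\frac{\mathrm d}{\mathrm ds}\int\varphi\dd f_s=\frac12\iint|v-w|^\g
\big[\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big]f_s(\mathrm dv)f_s(\mathrm dw).
\end{equation}
By a \emph{solution} we mean a weakly continuous family of probability measures
whose moments of all orders are locally bounded in time, which satisfies
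\eqref{eq:B} for continuous $\varphi$ of polynomial growth, and whose initial
value $f_0\in L^1(\R)$ is a density with zero mean. Every centred density with
finite moments gives rise to a solution (Appendix \ref{app:tag}).

\begin{hyp}\label{H}
The function $b:(0,\infty)\to(0,\frac12]$ is of class $C^1$, and
$k(r):=rb'(r)/b(r)$ satisfies, for some constants $\kappa,\kappa_1$,
\[
0\le k(r)\le\kappa_1<1\quad(r>0),\qquad k(r)=\kappa+O(1/|\log r|)\quad(r\to0).
\]
Moreover $\al:=\g+\kappa>0$. Notice that $\al<2$.
\end{hyp}

This assumption is in force throughout. It covers the following laws, where $a>0$:
\begin{itemize}
\item viscoelastic particles, $e+ar^{1/5}e^{3/5}=1$, with $\kappa=\frac15$
(see \cite{AL10});
\item $e(r)=(1+ar^\kappa)^{-1}$ with $0<\kappa<1$ (compare \cite{To});
\item for $\g>0$, constant $e$ and almost constant laws such as
$1-e(r)=1/\log\log(16+1/r)$, all with $\kappa=0$.
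\end{itemize}

\subsection{The problem at stake}
Collisions dissipate energy, and $f_s$ concentrates at the origin. Ernst and Brito
\cite{EB} conjectured that a freely cooling gas does so along a single
self-similar profile, whatever its initial state. To formulate this for
\eqref{eq:B}, define a velocity scale $\lambda(s)$ and a new time $t$ by
\begin{equation}\label{eq:scale}
\lambda'(s)=-\lambda^{1+\g}\,b(\lambda),\qquad\lambda(0)=1,\qquad t=-\log\lambda(s).
\end{equation}
Let $g_t$ be the image of $f_s$ under $v\mapsto v/\lambda(s)$. The question is
whether $g_t$ has a non-degenerate limit, and whether that limit depends on $f_0$.

For $0<\al<1$, let $G_\al$ be the probability density on $(-R_\al,R_\al)$
proportional to
\[
(R_\al^2-x^2)^{-\frac{1+\al}2},\qquad\text{where}\quad
R_\al^{\,\al}=\frac{\sqrt\pi}{(1+\al)\,\Gamma(\frac{1+\al}2)\,\Gamma(1-\frac\al2)}.
\]
For $0<m<1$, let $P_m=(1-m)\delta_{-m}+m\delta_{1-m}$, and set $G_1=P_{1/2}$,
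$R_1=\frac12$. We write $d_2$ for the quadratic Wasserstein distance.

\begin{theo}[Universality]\label{th:1}
Assume that $e(0+)=1$ and $\g+\kappa\le1$. Then every solution satisfies
\[
\lim_{t\to\infty}d_2(g_t,G_\al)=0,\qquad\text{and so}\qquad
\lim_{s\to\infty}\frac1{\lambda(s)^{2}}\int v^2f_s(\mathrm dv)=\frac{R_\al^2}{2-\al}.
\]
\end{theo}

The condition $\g+\kappa\le1$ is sharp.

\begin{theo}[Loss of universality]\label{th:2}
Assume that $\g+\kappa>1$. For every solution there is
$m\in[\frac1{1+\al},\frac\al{1+\al}]$ such that
\[
\lim_{t\to\infty}d_2(g_t,P_m)=0,\qquad\text{and so}\qquad
\lim_{s\to\infty}\frac1{\lambda(s)^{2}}\int v^2f_s(\mathrm dv)=m(1-m).
\]
The values of $m$ attained by solutions are dense in this interval.
\end{theo}

If $b(r)\sim ar^\kappa$, then $\lambda(s)\sim(a\al s)^{-1/\al}$, so both theorems
give Haff's cooling law with its exact constant. For viscoelastic hard rods,
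$\al=\frac65$. Their temperature decays like $s^{-5/3}$, and the weight $m$ varies
in $[\frac5{11},\frac6{11}]$ with the initial datum. Hard rods whose inelasticity
vanishes only logarithmically fall under Theorem \ref{th:1}.

\begin{theo}[Constant restitution]\label{th:3}
For every $\g\in(0,1]$ and $\delta>0$ there is $e_*<1$ with the following property.
If $e\in(e_*,1)$ is constant, then every solution satisfies
\[
\limsup_{t\to\infty}d_2(g_t,G_\g)\le\delta .
\]
\end{theo}

In particular, the self-similar profiles with finite moments, normalised as in
\eqref{eq:scale}, converge to $G_\g$ as $e\to1$. Theorem \ref{th:3} falls short of
the conjecture in its original form. We do not prove exact uniqueness or
attraction at a fixed constant $e$. We also give no rate of convergence.

\subsection{Notations}
We write $M_p(g)=\int|x|^pg(\mathrm dx)$. The left-continuous quantile function of
a probability measure $g$ is $q_g:(0,1)\to\R$, so that
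$d_2(g,h)=\|q_g-q_h\|_{L^2}$. We abbreviate $q_t=q_{g_t}$. For centred $g$, set
\[
\nu[g](x)=\int|x-y|^\al g(\mathrm dy),\qquad
u[g](x)=x-\int|x-y|^\al(x-y)\,g(\mathrm dy),
\]
so that $u[g]'=1-(1+\al)\nu[g]$. The interaction energy and its dissipation are
\[
\E(g)=\frac12\iint W(x-y)g(\mathrm dx)g(\mathrm dy),\qquad
W(z)=\frac{|z|^{2+\al}}{2+\al}-\frac{z^2}2,\qquad \D(g)=\int u[g]^2\dd g.
\]
Then $u[g]=-(W*g)'$. We call $g$ an \emph{equilibrium}, and write $g\in\Eq$, if
$\D(g)=0$. The support of an equilibrium consists of zeros of $u[g]$, and is
therefore compact.

We treat two cases together:
\begin{itemize}
\item[(I)] $b$ is a fixed law with $b(0+)=0$;
\item[(II)] $\g>0$ and $b$ is a constant, which is allowed to vary.
\end{itemize}
Constants $c,C>0$ may depend on $\g$ and, in case (I), on $b$. They depend neither
on the solution nor, in case (II), on $b$.

\subsection{Strategy and main intermediate results}
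Put $\e(t)=b(e^{-t})$ and $\beta_t(r)=b(e^{-t}r)/\e(t)$. Then \eqref{eq:B} becomes
$\ddt\int\varphi\dd g_t=\int\A_t\varphi\dd g_t$, with
\begin{equation}\label{eq:A}
\A_t\varphi(x)=x\varphi'(x)+\frac1{\e}\int|x-y|^\g
\Big[\varphi\big(x-\e\beta_t(|x-y|)(x-y)\big)-\varphi(x)\Big]g_t(\mathrm dy).
\end{equation}
When $\e$ is small and $t$ is large, this is close to the friction equation
$\partial_tg+\partial_x(u[g]g)=0$, which is the gradient flow of $\E$. Hence $g_t$
spends most of its time near $\Eq$. That alone identifies nothing, because $\Eq$ is
very large: minimising $\E$ over the positions of finitely many atoms, with any
prescribed weights, produces an equilibrium. Moreover, the fluctuations that could
dislodge $g_t$ from an unstable equilibrium have variance $\e(t)$, which may decay
exponentially.

We proceed in two steps. First, for the friction equation the logarithm of
$\partial_mq_t(m)$ grows at rate $u[g_t]'(q_t(m))$. Since the gas stays confined,
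this rate should be nonpositive on average, for each $m$. Proposition
\ref{pr:noexp} proves this for the Boltzmann equation, although collisions
reshuffle the quantiles. Second, one fixed average over $m$ detects expansion in
all equilibria except $G_\al$.

\begin{prp}[Selection]\label{pr:sel}
For $0<\al\le1$ there is a probability measure $\omega$ on $(0,1)$ such that
\[
\int_0^1u[g]'(q_g(m))\,\omega(\mathrm dm)\ge0\qquad\text{for all }g\in\Eq,
\]
with equality only for $g=G_\al$. If $\al<1$, then $\omega$ has density
proportional to $R_\al^2-q_{G_\al}^2$. If $\al=1$, then $\omega=\delta_{1/2}$.
\end{prp}

The proof uses the concavity of $r\mapsto r^\al$, which is how the threshold
$\al=1$ enters.

\subsection{Main features and earlier work}
For constant $e$, the conjecture was proved for Maxwell interactions in
\cite{BC,BCT}, and for nearly elastic hard spheres in \cite{MM}. For viscoelastic
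spheres, convergence to a Maxwellian was proved in \cite{AL14}. The last two works
rely on the $H$-theorem of the elastic equation. On the line, elastic collisions
only exchange velocities, so that tool is missing.

In dimension one and for constant $e$, Alonso, Bagland, Cheng and Lods \cite{ABCL}
obtained the cooling rate and the existence of a profile. Alonso, Bagland,
Ca\~nizo, Lods and Throm \cite{ABCLT}, whose paper is our starting point, proved
uniqueness of the profile for $e=0$ and small $\g$, and left its attractivity
open. Our results concern a different regime of restitution. In that regime they
cover the whole range of $\g$, describe the time-dependent solutions, and identify
the limit. To our knowledge, Theorems \ref{th:1} and \ref{th:2} are the first
results on convergence to self-similarity for \eqref{eq:B} with $\g>0$ and a
restitution coefficient that depends on the impact speed.

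The friction equation comes from \cite{MY,BCP,To}; see also \cite{LT}. For
$\al=1$, its convergence to $G_1$ is studied in \cite{BCP,CV}. Formal and
numerical studies of the limit $e\to1$ of the Boltzmann equation, including the
double peak of hard rods, are in \cite{BBRTW,BTE}. The density $G_\al$ was found
as an equilibrium in \cite{CH}, and Frank \cite{Fr} proved that it minimises $\E$;
for $\al=1$ see \cite{DLM}. The stability of sums of Dirac masses for aggregation
equations is analysed in \cite{FR}. Two further ideas are borrowed. Averaging
logarithmic growth rates is classical in population dynamics \cite{HS}, and escape
from unstable points under vanishing noise is classical in stochastic
approximation \cite{Pe}.

\subsection{Organisation of the paper}
Section \ref{s:2} contains the a priori estimates. Section \ref{s:3} rules out
expansion on average. Section \ref{s:4} proves Proposition \ref{pr:sel} and
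Theorems \ref{th:1} and \ref{th:3}, and Section \ref{s:5} proves Theorem
\ref{th:2}. The appendix recalls some known facts.

\section{Uniform a priori estimates}\label{s:2}

\subsection{Control of the kernel and of the moments}
Notice that $\e'(t)/\e(t)=-k(e^{-t})\in[-1,0]$.

\begin{lem}\label{lem:ker}
For $t$ large and all $r>0$,
\[
\beta_t(r)\le1+r,\qquad|\beta_t(r)-r^\kappa|\le C(1+r)\,|\log r|/t .
\]
As $t\to\infty$, we have $r^\g\beta_t(r)\to r^\al$ and
$\partial_r(r^{1+\g}\beta_t(r))\to(1+\al)r^\al$, locally uniformly on $[0,\infty)$.
\end{lem}

\begin{proof}
We have $\log\beta_t(r)=\int_1^rk(e^{-t}\rho)\dd\rho/\rho$. Thus $\beta_t$ is
nondecreasing, and both $\beta_t(r)$ and $r^\kappa$ are at most $1+r$. If
$r\le e^{t/2}$, then $|\log\beta_t(r)-\kappa\log r|\le C|\log r|/t$, which gives
the second bound. If $r>e^{t/2}$, that bound is trivial. The monotone functions
$r^\g\beta_t$ converge pointwise to a continuous limit, hence locally uniformly.
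Finally, $\partial_r(r^{1+\g}\beta_t)=(1+\g+k(e^{-t}r))\,r^\g\beta_t$.
\end{proof}

\begin{lem}\label{lem:mom}
There are $t_*,C_*\ge1$ such that $\ddt M_{10}(g_t)\le C_*-M_{10}(g_t)$ for
$t\ge t_*$.
\end{lem}

\begin{proof}
For $0\le\theta\le\frac12$ and $z=x-y$,
\begin{equation}\label{eq:cvx}
\varphi(x-\theta z)+\varphi(y+\theta z)-\varphi(x)-\varphi(y)
=-z^2\int_0^1\min\{\rho,1-\rho,\theta\}\,\varphi''(y+\rho z)\dd\rho .
\end{equation}
The minimum is at least $2\theta\min\{\rho,1-\rho\}$. For $\varphi(x)=x^{10}$ the
right side is therefore at most $-c\theta z^{10}$. Hence
\[
\ddt M_{10}\le10M_{10}-c\iint|x-y|^{10+\g}\beta_t(|x-y|)\,g_t(\mathrm dx)g_t(\mathrm dy).
\]
By Lemma \ref{lem:ker} and monotonicity, there are $R,t_*\ge1$ with
$c\,r^\g\beta_t(r)\ge11$ for $r\ge R$ and $t\ge t_*$. Jensen's inequality gives
$\iint|x-y|^{10}\dd g_t\dd g_t\ge M_{10}$. We may thus take $C_*=11R^{10}$.
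\end{proof}

Let $\K$ be the set of centred probability measures with $M_{10}\le C_*+1$. Every
solution eventually enters $\K$, and cannot leave it after time $t_*$. The set
$\K$ is compact for $d_2$. The maps $\E$, $\D$, $M_2$ and
$g\mapsto u[g]\in C^1_{\rm loc}$ are continuous on it.

The drift and the diffusivity of \eqref{eq:A} are
\begin{align*}
u_t(x)&=x-\int|x-y|^\g\beta_t(|x-y|)(x-y)\,g_t(\mathrm dy),\\
\sigma_t(x)&=\int|x-y|^{2+\g}\beta_t(|x-y|)^2\,g_t(\mathrm dy).
\end{align*}
From now on $t$ is large and $g_t\in\K$. Lemma \ref{lem:ker} gives
\begin{equation}\label{eq:u}
|u_t(x)-u[g_t](x)|\le\frac{C(1+|x|)^4}t,\qquad u_t'\le1,\qquad
\sigma_t(x)\le C(1+|x|)^5 .
\end{equation}
It also shows that, as $t\to\infty$,
\begin{equation}\label{eq:uconv}
u_t'(x)-u[g_t]'(x)\to0,\qquad
\sigma_t(x)-\int|x-y|^{2+\g+2\kappa}g_t(\mathrm dy)\to0,
\end{equation}
locally uniformly in $x$ and uniformly with respect to the solution. By Taylor's
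formula,
\begin{equation}\label{eq:tay}
\Big|\int(\A_t\varphi-u_t\varphi')\dd g_t\Big|
\le C\e(t)\sup_x\frac{|\varphi''(x)|}{(1+|x|)^2}.
\end{equation}

\subsection{Energy dissipation and transport of quantiles}

\begin{lem}\label{lem:en}
We have $\ddt\E(g_t)\le-\frac12\D(g_t)+C\big(\e(t)+t^{-2}\big)$.
\end{lem}

\begin{proof}
The derivative equals $\int\A_t(W*g_t)\dd g_t$. By \eqref{eq:tay} this is
$-\int u[g_t]\,u_t\dd g_t+O(\e)$. Now use \eqref{eq:u} and Young's inequality.
\end{proof}

Let $X_t$ be the velocity of a tagged particle, that is, the Markov process with
generator $\A_t$ and initial law $g_0$. Its law at time $t$ is $g_t$ (Appendix
\ref{app:tag}). It satisfies $\mathrm dX_t=u_t(X_t)\dd t+\mathrm dN_t$, where $N$
is a martingale with $\mathrm d\langle N\rangle_t=\e(t)\sigma_t(X_t)\dd t$. Let
$\Psi_{t,\tau}$ be the flow of the vector field $u_\tau$ from time $t$ to time
$\tau\ge t$. It is an increasing map of $\R$.

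\begin{lem}\label{lem:track}
For $0\le h\le1$,
\begin{gather}
d_2(g_t,g_{t+h})\le\int_t^{t+h}\sqrt{\D(g_\tau)}\dd\tau
+C\big(t^{-1}+\sqrt{\e(t)}\,\big),\label{eq:slow}\\
\|q_{t+1}-\Psi_{t,t+1}\circ q_t\|_{L^2}\le C\sqrt{\e(t)}.\label{eq:track}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows by estimating $X_{t+h}-X_t$ in $L^2$ with \eqref{eq:u}.
For the second, put $\Delta_\tau=X_\tau-\Psi_{t,\tau}(X_t)$. Since $u_\tau'\le1$,
we have
$\frac{\mathrm d}{\mathrm d\tau}\mathbf E\Delta_\tau^2\le2\,\mathbf E\Delta_\tau^2+C\e(t)$.
Hence $\mathbf E\Delta_{t+1}^2\le C\e(t)$. Finally, $\Psi_{t,t+1}\circ q_t$ is the
quantile function of $\Psi_{t,t+1}(X_t)$.
\end{proof}

\subsection{Uniform lower bound for the temperature}
The next lemma is the only place where we use that $f_0$ is a density.

\begin{lem}\label{lem:low}
There is $c_0>0$ such that every solution satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^TM_2(g_t)\dd t\ge c_0 .
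\]
\end{lem}

\begin{proof}
A collision with a particle of velocity $y$ changes the distance $r$ to $y$ into
$\theta(r)=r(1-\e\beta_t(r))\in[\frac r2,r]$. We have
$\theta'=1-\e\beta_t(r)(1+k(e^{-t}r))\ge\frac{1-\kappa_1}2$. Apply the adjoint
$\A_t^*$ to the constant density $1$. At distance $\theta(r)$ from $y$, gain minus
loss equals
\[
\frac1\e\Big(\frac{r^\g}{\theta'(r)}-\theta(r)^\g\Big)\le Cr^\g\beta_t(r)
\le C\theta(r)^\g\beta_t(\theta(r)).
\]
Therefore, for all $t\ge0$,
\[
\A_t^*1\le-1+h_t,\qquad h_t(x):=C\int|x-y|^\g\beta_t(|x-y|)\,g_t(\mathrm dy).
\]

Choose $L$ such that $\mathbf P(g_0(X_0)\le L)\ge\frac34$, and consider the measure
\[
\rho_t(B)=\mathbf E\Big[e^{-\int_0^th_\tau(X_\tau)\dd\tau};\ g_0(X_0)\le L,\ X_t\in B\Big].
\]
Expanding in the number of jumps shows that $\rho_t$ is the increasing limit of
the Duhamel iterates for $\partial_t\rho=\A_t^*\rho-h_t\rho$. The constant density
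$Le^{-t}$ is a supersolution, so it dominates every iterate, and hence $\rho_t$.

Take $R$ with $\mathbf P(|X_t|\le R)\ge\frac34$ for large $t$, and put
$H(t)=\int_0^t\mathbf Eh_\tau(X_\tau)\dd\tau$. By Markov's inequality,
$\int_0^th_\tau(X_\tau)\dd\tau\le4H(t)$ with probability at least $\frac34$. Thus
\[
\tfrac14e^{-4H(t)}\le\rho_t([-R,R])\le2RLe^{-t},
\]
and $\liminf H(t)/t\ge\frac14$. By Lemma \ref{lem:ker},
$\mathbf Eh_t(X_t)\le CM_2(g_t)^{\al/2}+o(1)$. Jensen's inequality in time
concludes the proof.
\end{proof}

\begin{cor}\label{cor:neg}
There is $c_1>0$ such that $\liminf_{t\to\infty}\E(g_t)<-c_1$ for every solution,
in case (I), and in case (II) if $b$ is small enough.
\end{cor}

\begin{proof}
A direct computation gives, for centred $g$,
\begin{equation}\label{eq:vir}
\E(g)=-\frac\al{2(2+\al)}M_2(g)-\frac1{2+\al}\int x\,u[g](x)\,g(\mathrm dx).
\end{equation}
On $\K$ the last term is at most $C\sqrt{\D(g)}$. By Lemma \ref{lem:en}, the
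long-time average of $\D(g_t)$ is at most $Cb(0+)$. Now average \eqref{eq:vir} in
time and use Lemma \ref{lem:low}.
\end{proof}

\section{The limiting process and the absence of expansion}\label{s:3}

Throughout this section, $g^n$ is a sequence of rescaled solutions, all in case
(I) or all in case (II). We are given times $t_n\to\infty$ with
$\e_n:=\e(t_n)\to0$, and we set
\[
T_n=\e_n^{-1/2},\qquad I_n=[t_n,t_n+T_n].
\]
We assume that $g^n_t\in\K$ and $M_2(g^n_t)\ge c_2>0$ for $t\in I_n$. The index
$n$ is dropped when no confusion can arise.

\begin{prp}[No expansion on average]\label{pr:noexp}
Let $\PP$ be a weak limit of the probability measures
$T_n^{-1}\int_{I_n}\delta_{g^n_t}\dd t$ on $\K$. Then $\PP(\Eq)=1$, and
\[
\int_\K u[g]'(q_g(m))\,\PP(\mathrm dg)\le0\qquad\text{for a.e. }m\in(0,1).
\]
\end{prp}

Lemma \ref{lem:en} gives $\int_{I_n}\D(g^n_t)\dd t\le C$, which proves
$\PP(\Eq)=1$. Call $t\in I_n$ \emph{good} if
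\[
[t-T_n^{1/3},t+1]\subset I_n\qquad\text{and}\qquad
\int_{t-T_n^{1/3}}^{t+1}\D(g^n_\tau)\dd\tau\le T_n^{-1/3}.
\]
By Fubini's theorem and Markov's inequality, the other times have measure
$O(T_n^{2/3})$.

In the next two lemmas, $\tau_n\in I_n$ are good times such that
$g^n_{\tau_n}\to g_*$. By \eqref{eq:slow},
\begin{equation}\label{eq:frozen}
\sup_{-j\le t\le1}d_2(g^n_{\tau_n+t},g_*)\to0\qquad\text{for each fixed }j.
\end{equation}
It follows that $g_*\in\Eq$. Since $M_2(g_*)\ge c_2$, it is not a Dirac mass.

\subsection{Lower bound on the width of a peak}
The fluctuations have size $\sqrt{\e}$, which shrinks at the asymptotic rate
$\kappa/2$. We show that, wherever the drift contracts more slowly than this, no
mass remains concentrated on that scale.

\begin{lem}\label{lem:width}
Suppose that $u[g_*]'(x_*)>-\kappa/2$. Then $x_*$ has a neighbourhood $J$ such
that, for every $L>0$,
\[
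\big(g^n_{\tau_n}\otimes g^n_{\tau_n}\big)
\Big\{(x,y)\in J^2:\ |x-y|\le L\sqrt{\e(\tau_n)}\Big\}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Choose $\theta>0$ and a compact interval $J'$ around $x_*$ on which
$u[g_*]'+\kappa/2\ge2\theta$. Let $\chi$ be smooth, with $0\le\chi\le1$, supported
in $J'$ and equal to $1$ on a neighbourhood $J$ of $x_*$. Recall that $g_*$ is not
a Dirac mass. By \eqref{eq:uconv} and \eqref{eq:frozen}, there are
$0<\sigma_-<\sigma_+$ with the following property. For each $j$, all large $n$,
all $t\in[\tau_n-j,\tau_n]$ and all $x\ne y$ in $J'$,
\[
a:=\frac{u_t(x)-u_t(y)}{x-y}+\frac{k(e^{-t})}2\ge\theta,\qquad
\bar\sigma:=\frac{\sigma_t(x)+\sigma_t(y)}2\in[\sigma_-,\sigma_+].
\]
Fix $\Lambda$ with $\theta\Lambda^2\ge4\sigma_+$, and put
$\phi(z)=(\Lambda^2+z^2)^{-1/2}$. Then
\begin{equation}\label{eq:phi}
\frac{az\phi'+\bar\sigma\phi''}{\phi}
=\frac{-az^2(\Lambda^2+z^2)+\bar\sigma(2z^2-\Lambda^2)}{(\Lambda^2+z^2)^2}\le-c,
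\end{equation}
with $c>0$ independent of $j$ and $n$. Define
\[
F=\chi(x)\chi(y)\phi(z),\qquad z=\frac{x-y}{\sqrt{\e(t)}},\qquad
\Phi(t)=\iint F\,g_t(\mathrm dx)g_t(\mathrm dy).
\]
The derivative $\Phi'$ is the integral of $(\partial_t+\A_t^x+\A_t^y)F$ against
$g_t\otimes g_t$. We expand $\A_t$ as
$u_t\partial+\frac\e2\sigma_t\partial^2$ plus a remainder. There are three kinds
of error terms.
\begin{itemize}
\item The third derivatives of $F$ are $O(\e^{-3/2})$, so the remainder
contributes $O(\sqrt\e)$.
\item Second-order terms in which a derivative falls on $\chi$ also contribute
$O(\sqrt\e)$.
\item First-order terms in which the derivative falls on $\chi$ are bounded by
$C\int|u_t|\dd g_t$. This tends to $0$ by \eqref{eq:u} and \eqref{eq:frozen}.
\end{itemize}
What remains is the integral of $\chi(x)\chi(y)(az\phi'+\bar\sigma\phi'')$. By
\eqref{eq:phi}, $\Phi'\le-c\Phi+o(1)$ uniformly on $[\tau_n-j,\tau_n]$. Hence
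$\limsup_n\Phi(\tau_n)\le e^{-cj}/\Lambda$ for every $j$, and so
$\Phi(\tau_n)\to0$. The measure in the statement is at most $\Phi(\tau_n)/\phi(L)$.
\end{proof}

\subsection{A logarithmic functional of the quantiles}
Fix a compact interval $A\subset(0,1)$, a number $0<\eta<1-\max A$, and $K\ge1$.
Define
\begin{gather*}
\ell_t(m)=q_t(m+\eta)-q_t(m),\qquad
S(t)=\int_A\log\big(K\sqrt{\e(t)}+\ell_t(m)\big)\dd m,\\
a_\eta(g,m)=\int_0^1u[g]'\big((1-z)q_g(m)+zq_g(m+\eta)\big)\dd z .
\end{gather*}
The quantiles appearing here are bounded uniformly on $\K$. Consequently, the map
$g\mapsto\int_Aa_\eta(g,m)\dd m$ is continuous on $\K$.

\begin{lem}\label{lem:step}
The increments $S(t+1)-S(t)$ are bounded below, uniformly in $n$ and in
$t\in[t_n,t_n+T_n-1]$. Moreover, with $C$ independent of $K$,
\[
\liminf_{n\to\infty}\big[S(\tau_n+1)-S(\tau_n)\big]
\ge\int_Aa_\eta(g_*,m)\dd m-\frac CK .
\]
\end{lem}

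\begin{proof}
The flow $\Psi_{t,t+1}$ maps the interval $[q_t(m),q_t(m+\eta)]$ onto an interval
of length $e^{a}\ell_t(m)$. Here $a=a(t,m)$ is the integral, over
$\tau\in[t,t+1]$, of the mean value of $u_\tau'$ on the transported interval. If
that interval is a point, we take the value of $u_\tau'$ there. By \eqref{eq:u}
the transported intervals stay in a bounded set, so $a$ is bounded.

By \eqref{eq:track}, $\int_A|\ell_{t+1}-e^a\ell_t|\dd m\le C\sqrt{\e(t)}$. The
function $\ell\mapsto\log(K\sqrt\e+\ell)$ has Lipschitz constant $1/(K\sqrt\e)$ on
$[0,\infty)$. Write $\e(t+1)=e^{-\bar k}\e(t)$ with $\bar k\in[0,1]$. We obtain
\begin{equation}\label{eq:step}
S(t+1)-S(t)\ge\int_A\log\big[(1-p)e^{-\bar k/2}+p\,e^a\big]\dd m-\frac CK,
\qquad p=\frac{\ell_t}{K\sqrt{\e(t)}+\ell_t}.
\end{equation}
The integrand is at least $\min\{-\bar k/2,a\}$, which proves the first claim.

Now take $t=\tau_n$, so that $\bar k\to\kappa$. For a.e.\ $m$, the two endpoints
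converge to $q_{g_*}(m)$ and $q_{g_*}(m+\eta)$. These points lie in the support of
$g_*$, so they are zeros of $u[g_*]$. By \eqref{eq:u} and \eqref{eq:frozen}, the
transported endpoints converge to the same points. By \eqref{eq:uconv}, it follows
that $a\to a_*:=a_\eta(g_*,m)$.

If $a_*\le-\kappa/2$, the integrand in \eqref{eq:step} has lower limit at least
$a_*$. If $a_*>-\kappa/2$, we claim that $p\to1$, so that the integrand tends to
$a_*$. This is clear when $q_{g_*}(m)<q_{g_*}(m+\eta)$. Otherwise, the closed
interval $[q_{\tau_n}(m),q_{\tau_n}(m+\eta)]$ carries mass at least $\eta$ and
shrinks to a point $x_*$ with $u[g_*]'(x_*)=a_*$. Lemma \ref{lem:width} then forces
$\ell_{\tau_n}(m)/\sqrt{\e(\tau_n)}\to\infty$, which proves the claim. Fatou's
lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:noexp}]
By Lemma \ref{lem:step} and the compactness of $\K$,
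\[
S(t+1)-S(t)\ge\int_Aa_\eta(g^n_t,m)\dd m-\frac CK-o(1)
\]
as $n\to\infty$, uniformly over good times $t\in I_n$. At the other times the
increment is bounded below. On the other hand, $S$ is bounded above, and
$S\ge-C|\log\e_n|$ on $[t_n,t_n+1]$. Hence
\[
\int_{t_n}^{t_n+T_n-1}\big[S(t+1)-S(t)\big]\dd t\le O(|\log\e_n|)=o(T_n).
\]
Divide by $T_n$, then let $n\to\infty$ and $K\to\infty$. This gives
\[
\int_\K\int_Aa_\eta(g,m)\dd m\,\PP(\mathrm dg)\le0 .
\]
As $\eta\to0$, $a_\eta(g,m)\to u[g]'(q_g(m))$ boundedly, at every continuity point
of $q_g$. Since $A$ is arbitrary, the result follows.
\end{proof}

\section{Selection of the profile and universality}\label{s:4}

Here $0<\al\le1$, and we write $G=G_\al$ and $R=R_\al$. We use two known facts,
whose proofs are recalled in Appendix \ref{app:min}. First,
\begin{equation}\label{eq:G}
\nu[G]=\frac1{1+\al}\quad\text{and}\quad u[G]=0\qquad\text{on }[-R,R].
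\end{equation}
Second, $G$ is the unique minimiser of $\E$ among centred probability measures
with a finite moment of order $2+\al$.

\subsection{The selection inequality}

\begin{proof}[Proof of Proposition \ref{pr:sel}]
Let $g\in\Eq$, and suppose first that $\al=1$. By \eqref{eq:vir} and the minimality
of $G$, we have $M_2(g)\le M_2(G)=\frac14$, with equality only for $g=G$. A median
minimises $\nu[g]$. Therefore
\[
u[g]'(q_g(\tfrac12))\ge1-2\nu[g](0)\ge1-2\sqrt{M_2(g)}\ge0,
\]
and equality forces $g=G$.

Now let $\al<1$ and $M=M_2(G)=R^2/(2-\al)$. Introduce the probability density
\[
\mu(x)=\frac{R^2-x^2}{(1-\al)M}\,G(x),\qquad\text{which satisfies}\qquad
\mu'(x)=-\frac{xG(x)}M .
\]
By \eqref{eq:G}, $\int|x-y|^\al y\,G(y)\dd y=\frac x{1+\al}-x$ for $|x|\le R$.
Hence
\begin{equation}\label{eq:mu}
\nu[\mu]'(x)=\frac{\al x}{(1+\al)M}\qquad\text{on }[-R,R].
\end{equation}
Let $T$ be the nondecreasing map that transports $G$ to $g$. It is bounded. Put
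\[
\rho(x,y)=\frac{T(x)-T(y)}{x-y}\ge0,\qquad\theta=\frac1M\int xT(x)G(x)\dd x\ge0 .
\]

\emph{Step 1: a lower bound in terms of $\theta$.} We use
$\rho^\al\le1-\al+\al\rho$, together with \eqref{eq:G} and \eqref{eq:mu}:
\begin{align*}
\int\nu[g](T(x))\,\mu(x)\dd x
&=\iint|x-y|^\al\rho^\al\,\mu(x)G(y)\dd x\dd y\\
&\le\frac{1-\al}{1+\al}
+\al\iint\frac{x-y}{|x-y|^{2-\al}}\big(T(x)-T(y)\big)\mu(x)G(y)\dd x\dd y\\
&=\frac{1-\al}{1+\al}+\int T\,\nu[G]'\mu\dd x+\int T\,\nu[\mu]'G\dd y
=\frac{1-\al+\al\theta}{1+\al}.
\end{align*}
The integrals converge absolutely, because $T$ and $\mu$ are bounded. In quantile
variables, this inequality reads
\begin{equation}\label{eq:sel}
\int_0^1u[g]'(q_g(m))\,\omega(\mathrm dm)\ge\al(1-\theta).
\end{equation}

\emph{Step 2: $\theta\le1$.} Let
$\pi=\frac1{2M}|x-y|^{2+\al}G(x)G(y)\dd x\dd y$. Multiply $u[G](x)=0$ by $xG(x)$,
integrate and symmetrise. This shows that $\pi$ is a probability measure.
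Multiplying by $T(x)G(x)$ instead gives $\int\rho\dd\pi=\theta$. In the same way,
multiplying $u[g](T(x))=0$ by $xG(x)$ gives $\int\rho^{1+\al}\dd\pi=\theta$.

By Jensen's inequality, $\theta^{1+\al}\le\theta$, so $\theta\le1$. If $\theta=1$,
then $\rho=1$ almost everywhere. Since $g$ is centred, this means $g=G$. Together
with \eqref{eq:sel}, this proves the proposition.
\end{proof}

\begin{cor}\label{cor:P}
If $\al\le1$, the measure $\PP$ of Proposition \ref{pr:noexp} is the Dirac mass at
$G$.
\end{cor}

\begin{proof}
If $\al<1$, integrate the inequality of Proposition \ref{pr:noexp} against the
bounded density of $\omega$. If $\al=1$, let $m\uparrow\frac12$ in it. In both
cases
\[
\int_\K\int_0^1u[g]'(q_g(m))\,\omega(\mathrm dm)\,\PP(\mathrm dg)\le0 .
\]
Since $\PP(\Eq)=1$, Proposition \ref{pr:sel} gives the claim.
\end{proof}

\subsection{Proof of Theorems \ref{th:1} and \ref{th:3}}
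It remains to pass from time averages to all large times. Corollary \ref{cor:neg}
implies $\E(G)<-c_1$. Fix $0<\zeta<c_1/2$. We claim that there is $\rho>0$ with
the following property. Suppose that
\begin{equation}\label{eq:start}
t_0\ge1/\rho,\qquad\e(t_0)\le\rho,\qquad g_{t_0}\in\K,\qquad\E(g_{t_0})\le-c_1/2 .
\end{equation}
Then there is $t_1\ge t_0+1$ such that
\begin{equation}\label{eq:return}
\E(g_{t_1})\le\E(G)+\zeta,\qquad
\sup_{t_0\le t\le t_1}\E(g_t)\le\E(g_{t_0})+\zeta .
\end{equation}

Suppose not, and take counterexamples $g^n$, with starting times $t_n$, for
$\rho=1/n$. With the notation of Section \ref{s:3}, Lemma \ref{lem:en} gives
\[
\sup_{t\in I_n}\E(g^n_t)\le\E(g^n_{t_n})+C\big(\e_nT_n+1/t_n\big)=\E(g^n_{t_n})+o(1).
\]
Since $\E\ge-M_2/2$, we have $M_2(g^n_t)\ge c_1/2$ on $I_n$ for large $n$. Corollary
\ref{cor:P} applies. It shows that $\E(g^n_t)\le\E(G)+\zeta$ for a proportion of
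times $t\in I_n$ tending to $1$. This is a contradiction, and the claim is proved.

By Lemma \ref{lem:mom} and Corollary \ref{cor:neg}, every solution satisfies
\eqref{eq:start} at some time. This holds in case (I), and in case (II) for $b$
small enough in terms of $\zeta$ and $\g$. The time $t_1$ satisfies
\eqref{eq:start} again, so we can iterate \eqref{eq:return}. We conclude that
\[
\limsup_{t\to\infty}\E(g_t)\le\E(G)+2\zeta .
\]
As $G$ is the unique minimiser of $\E$ and $\K$ is compact, the sets
$\{g\in\K:\E(g)\le\E(G)+2\zeta\}$ shrink to $\{G\}$ as $\zeta\to0$. Case (I) gives
Theorem \ref{th:1}, and case (II) gives Theorem \ref{th:3}. \qed

\section{Loss of universality}\label{s:5}

We now prove Theorem \ref{th:2}, so $1<\al<2$. Then $\kappa>0$ and $\e$ decays
exponentially. In particular, we are in case (I).

\subsection{Convergence of every solution}
By Lemma \ref{lem:en} and Corollary \ref{cor:neg}, $\E(g_t)$ has a negative limit,
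and $\int^\infty\D(g_t)\dd t<\infty$. Let $\Omega\subset\K$ be the set of limit
points of $g_t$. It is compact and connected. By \eqref{eq:slow}, it is contained
in $\Eq$. By \eqref{eq:vir}, $M_2$ is a positive constant on $\Omega$.

Since $\al>1$, the function $u[g]'$ is strictly concave. Thus $u[g]$ has at most
three zeros, and every element of $\Omega$ has two or three atoms. The equilibria
with two atoms are exactly the measures $P_m$.

\begin{lem}\label{lem:iso}
Among the equilibria with three atoms of given masses $m_1,m_2,m_3>0$, listed from
left to right, each one is isolated.
\end{lem}

\begin{proof}
Let the atoms be $x_1<x_2<x_3$. Put $d=x_3-x_1$, $z=(x_2-x_1)/d$ and
\[
N_p(z)=m_1m_2z^p+m_2m_3(1-z)^p+m_1m_3 .
\]
Then $\E=d^{2+\al}N_{2+\al}(z)/(2+\al)-d^2N_2(z)/2$, and an equilibrium is a
critical point of this function of $(d,z)$. It follows that
$d^\al=N_2/N_{2+\al}$, and that $z$ is a critical point of
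$N_{2+\al}/N_2^{1+\al/2}$. This ratio is analytic on $(0,1)$. It is not constant,
since its denominator is smooth at $z=0$ and its numerator is not. Hence its
critical points are isolated.
\end{proof}

We show that $\Omega$ is a single point. If no element of $\Omega$ has three atoms,
then $\Omega$ consists of measures $P_m$ with a fixed value of $m(1-m)$. It is then
finite and connected, so it is a point.

Otherwise, let $g_*\in\Omega$ have atoms $x_1<x_2<x_3$. For $j=1,2$, let $\chi_j$
be a smooth function increasing from $0$ to $1$, with $\chi_j'$ compactly supported
in $(x_j,x_{j+1})$. The function $u[g_*]$ does not vanish on these supports. Hence
$|u[g]|\ge c$ there, for all $g\in\K$ with $d_2(g,g_*)\le\rho$, if $\rho$ is small.
While $g_t$ is in this ball, \eqref{eq:tay} gives
\[
\Big|\ddt\int\chi_j\dd g_t\Big|\le C\int|\chi_j'|\dd g_t+C\e(t)\le C\big(\D(g_t)+\e(t)\big).
\]
The right side is integrable in time.

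Suppose that $g_t$ does not converge to $g_*$. Start from times at which $g_t$
approaches $g_*$, and stop at the next exit from the ball. For every small $\rho$,
we obtain in the limit some $g^\rho\in\Omega$ with
\[
d_2(g^\rho,g_*)=\rho,\qquad\int\chi_j\dd g^\rho=\int\chi_j\dd g_*\quad(j=1,2).
\]
For small $\rho$, the measure $g^\rho$ has exactly one atom near each $x_j$. It
therefore has the same three masses as $g_*$. This contradicts Lemma \ref{lem:iso}.

Thus $g_t$ converges to some $g_\infty\in\Eq$. Apply Proposition \ref{pr:noexp} to
this single solution. Then $\PP=\delta_{g_\infty}$, and so $u[g_\infty]'\le0$ at
every atom. If there were three atoms, Rolle's theorem and strict concavity would
give $u[g_\infty]'>0$ at the middle one. Hence $g_\infty=P_m$ for some $m$. The two
inequalities
\begin{equation}\label{eq:two}
u[P_m]'(-m)=1-(1+\al)m\le0,\qquad u[P_m]'(1-m)=1-(1+\al)(1-m)\le0
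\end{equation}
say precisely that $m\in[\frac1{1+\al},\frac\al{1+\al}]$.

\subsection{Stability of the two-point profiles}
Fix $m$ in the open interval. Let $x_-=-m$ and $x_+=1-m$ be the atoms of $P_m$, with
masses $m_-=1-m$ and $m_+=m$. Choose $\al'<\al$ with $\al'm_+>m_-$ and
$\al'm_->m_+$. The inequalities \eqref{eq:two} are now strict, and $W'(1)=0$,
$W''(1)=\al$. We can therefore choose $r<\frac12$ such that:
\begin{itemize}
\item $(x-x_\pm)\,u[P_m](x)<0$ for $0<|x-x_\pm|\le r$;
\item $W(1+z)\ge W(1)+\frac{\al'}2z^2$ for $|z|\le2r$.
\end{itemize}

Let $g$ be centred and give mass $m_\pm$ to $J_\pm=[x_\pm-r,x_\pm+r]$. Let $V_\pm$
be its conditional variances on $J_\pm$, and let $1+d$ be the distance between its
conditional means. Using $W(z)\ge-z^2/2$ within each interval, we get
\[
2\big(\E(g)-\E(P_m)\big)\ge m_-(\al'm_+-m_-)V_-+m_+(\al'm_--m_+)V_++\al'm_-m_+d^2 .
\]
Hence, for such measures,
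\begin{equation}\label{eq:locmin}
\E(g)\le\E(P_m)\quad\Longrightarrow\quad g=P_m .
\end{equation}

Take $t_n\to\infty$ and centred densities converging to $P_m$, with uniformly
bounded supports and $M_{10}\le2$. Let $g^n$ solve the rescaled equation from time
$t_n$, with the $n$-th density as initial value. By Lemma \ref{lem:mom}, it stays
in $\K$. We claim that
\begin{equation}\label{eq:stab}
\sup_{t\ge t_n}d_2(g^n_t,P_m)\to0 .
\end{equation}

Let $\chi_\pm$ be smooth, supported in $J_\pm$, equal to $1$ on
$|x-x_\pm|\le r/2$, and monotone on each side of $x_\pm$. If $\rho$ is small, $t$
is large and $d_2(g_t,P_m)\le\rho$, then $u_t\chi_\pm'\ge0$ everywhere. In that
case \eqref{eq:tay} gives $\ddt\int\chi_\pm\dd g_t\ge-C\e(t)$.

Suppose that infinitely many $g^n$ reach distance $\rho$ from $P_m$. Let $g$ be a
limit of their values at the first such time. Since $\e$ is integrable, we have
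$\int\chi_\pm\dd g\ge m_\pm$, so $g(J_\pm)=m_\pm$. Lemma \ref{lem:en} gives
$\E(g)\le\E(P_m)$. By \eqref{eq:locmin}, $g=P_m$, which is absurd. This proves
\eqref{eq:stab}.

Finally, $g^n$ is a solution of the autonomous equation \eqref{eq:B}, rescaled by
$\lambda(s+s_n)$ instead of $\lambda(s)$, where $\lambda(s_n)=e^{-t_n}$. The ratio
of these two scales tends to $1$ as $s\to\infty$, because $\lambda'/\lambda\to0$.
By the previous subsection, this solution has a limit $P_{m_n}$. By
\eqref{eq:stab}, $m_n\to m$. The proof of Theorem \ref{th:2} is complete. \qed

\appendix
\section{Technical results}

\subsection{Solutions and the tagged particle}\label{app:tag}
If the rate is replaced by $\min\{|v-w|^\g,n\}$, then \eqref{eq:B} is a locally
Lipschitz differential equation for finite measures. It preserves positivity, mass
and momentum. By \eqref{eq:cvx}, all even moments are nonincreasing. The
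approximate solutions are therefore tight, with uniformly integrable moments, and
weakly equicontinuous in time. Any limit point is a solution.

Given a solution, consider the minimal jump process which starts with law $f_0$ and
jumps from $v$ to $v'$ at rate $|v-w|^\g f_s(\mathrm dw)$. Its law at time $s$ is
the increasing limit of the Duhamel iterates of the linear forward equation. Since
$f_s$ is a nonnegative solution of that equation, this law is at most $f_s$. The
expected number of jumps in a bounded time interval is therefore finite, and the
process does not explode. Its law is then a probability measure, so it equals
$f_s$. After the rescaling \eqref{eq:scale}, this process is $X_t$.

\subsection{The minimiser of the energy}\label{app:min}
We follow \cite{Fr}, which uses the convexity method of \cite{Lo}. For $0<\al<1$
and $|x|\le1$, one has the classical identity \cite{PS}
\[
\int_{-1}^1|x-y|^\al(1-y^2)^{-\frac{1+\al}2}\dd y
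=\Gamma\Big(\frac{1+\al}2\Big)\Gamma\Big(\frac{1-\al}2\Big).
\]
The mass of $(1-y^2)^{-(1+\al)/2}$ on $(-1,1)$ is
$\sqrt\pi\,\Gamma(\frac{1-\al}2)/\Gamma(1-\frac\al2)$. The definition of $R_\al$
then gives $\nu[G]=\frac1{1+\al}$ on $[-R,R]$. For $\al=1$ this is immediate. Since
$u[G]$ is odd, \eqref{eq:G} follows.

Outside $[-R,R]$, the function $\nu[G]$ increases with $|x|$. Hence $W*G$ is
convex, and it attains its minimum on all of $[-R,R]$. Let $g$ be centred and put
$h=g-G$, which has zero mass and momentum. Then, for some $c_\al>0$,
\[
\E(g)-\E(G)=\int(W*G)\dd h+c_\al\int_\R\frac{|\widehat h(\xi)|^2}{|\xi|^{3+\al}}\dd\xi .
\]
The first term is nonnegative, and the second is positive unless $g=G$.

\end{document}
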